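\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}
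\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The image of functor morphing via an extension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meir determined which irreducible representations of the automorphism group of a functor arise, by functor morphing, from the automorphism group of a finite module. We give a short and elementary proof of his criterion. One direction is the pigeonhole principle, applied to characters of a finite abelian group. The other is an explicit formula, which also produces vectors in the representations whose existence the criterion asserts.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finite ring, $M$ a finite $R$-module, and $K$ an algebraically closed field of characteristic zero. Let $\C$ be the category of finite direct sums of direct summands of $M$. Crisp, Meir and Onn \cite{CMO} attach to each irreducible $K$-representation of $\Aut_R(M)$ an additive functor $F$ from $\C$ to finite abelian groups, together with an irreducible representation of $\Aut(F)$. This assignment is called functor morphing. Its image was determined by Meir \cite{Me}, and our aim is to give a simpler proof of his result.

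The statement needs two pieces of notation. For a subfunctor $G\subseteq F$, let $Z_G\in\C$ be the module for which $\Hom_R(Z_G,-)$ is a projective cover of $G$, and put
$$P_G=\{\beta\in\Aut(F)\mid \im(\beta-\Id_F)\subseteq G\}.$$
We write $X=Z_F$, so that a minimal presentation of $F$ in the sense of \cite{Me} has the form $(X\to Y)$. The functor $F$ can only occur if $X$ is a direct summand of $M$ (see Remark \ref{rem:known}). In Section \ref{sec:extension} we prove the following.

\begin{theorem}[{\cite[Theorem 1.2]{Me}}]\label{thm:main}
Suppose that $M=X\oplus Z$. For an irreducible representation $V$ of $\Aut(F)$ the following are equivalent:
\begin{enumerate}
\item Some irreducible representation of $\Aut_R(M)$ has functor morphing $(F,V)$.
\item $\Hom_{P_G}(\one,V)=0$ for all semisimple $G\subseteq F$ for which $Z_G$ is not a direct summand of $Z$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.3]{Me}}]\label{cor:main}
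Suppose that $M=X\oplus Z$. If $Z_{\soc(F)}$ is a direct summand of $Z$, then all irreducible representations of $\Aut(F)$ lie in the image of functor morphing. Otherwise the trivial representation does not.
\end{corollary}

The proof in \cite{Me} finds a presentation of an algebra of intertwining operators. It starts from a spanning set and a description of a kernel, both taken from \cite{CMO}. It then determines all linear relations among the spanning operators and expands them by inclusion-exclusion. Finally it shows that the resulting coefficient, a M\"obius number of a lattice of subfunctors, is non-zero, by means of auxiliary algebras and the $q$-binomial theorem.

We work with vectors instead of operators, and need neither the relations nor the M\"obius number. Condition (1) describes the constituents of a space $\cP$ of functions on $F(M)=F(X)\oplus F(Z)$, and condition (2) describes the constituents of a space $\cQ$ of functions on $F(X)$. We show that \emph{restriction of functions maps $\cP$ onto $\cQ$}. It lands in $\cQ$ by the pigeonhole principle, and it is onto because each $g\in\cQ$ has the extension
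$$(x,z)\longmapsto w(z)\cdot\big(\text{the average of $g$ over }x+\gen{z}(X)\big).$$
Here $\gen z$ is the subfunctor generated by $z$, and $w(z)$ is an explicit product. Apart from the definition of functor morphing, the proof uses only basic facts about modules over finite rings and representations of finite groups.

The preparatory material in Sections \ref{sec:prelim} and \ref{sec:primitive} is essentially known, and we prove it to keep the argument self-contained. The first part of Lemma \ref{lem:orbits} is a standard fact about finite rings (see for instance \cite{Wo}), and the second part is a form of \cite[Proposition 2.23]{CMO}. Proposition \ref{prop:primitive} is a concrete counterpart of Knop's description of the part of an object that comes from its proper subquotients \cite[Section 4]{Kn2}; see also \cite{Kn1} and \cite[Section 3]{CMO}. The count of graphs in Lemma \ref{lem:weight} is of a kind that goes back to Gasch\"utz \cite{Ga}. For $R=\F_q$ the criterion amounts to Gurevich and Howe's description of the domain of the eta correspondence \cite{GH1,GH2}. We illustrate the extension formula in that case in Section \ref{sec:examples}.

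\section{Preliminaries}\label{sec:prelim}

\subsection{Functor morphing}
Let $\C_{+1}$ be the category of additive functors from $\C$ to finite abelian groups. Evaluation at $M$ identifies it with the category of finite $\End_R(M)$-modules. Its projective objects are the functors $\Hom_R(N,-)$ with $N\in\C$. We write $L\prec F$ if $L$ is isomorphic to a proper subquotient of $F$.

Put $\Gamma=\Aut_R(M)$. We regard the permutation representation $KF(M)$ of $\Aut(F)\times\Gamma$ as the space of functions $F(M)\to K$. By definition, $\ol{KF(M)}$ is its largest $\Gamma$-subrepresentation having no constituent in common with any $KL(M)$, $L\prec F$. By semisimplicity, this is the common kernel of all $\Gamma$-maps $KF(M)\to KL(M)$ with $L\prec F$.

Write $\ol{KF(M)}=\bigoplus_j U_j\otimes W_j$, where the $W_j$ are distinct irreducible representations of $\Gamma$ and the $U_j$ are non-zero. Each $U_j$ is an irreducible representation of $\Aut(F)$ (\cite[Theorem B]{CMO}, or Remark \ref{rem:known} below), and the \emph{functor morphing} of $W_j$ is defined to be $(F,U_j^*)$. So condition (1) of Theorem \ref{thm:main} says that $V^*$ occurs in $\ol{KF(M)}$.

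\subsection{Generators}
Let $L\in\C_{+1}$ and $N\in\C$. By Yoneda's Lemma, an element $v\in L(N)$ is the same as a morphism $\hat v:\Hom_R(N,-)\to L$. Its image $\gen v$ is the smallest subfunctor of $L$ containing $v$. We call $v$ a \emph{generator} if $\gen v=L$.

\begin{lemma}\label{lem:orbits}
\begin{enumerate}
\item If $v,v'\in L(M)$ and $\gen v=\gen{v'}$, then $v'\in\Gamma v$.
\item Every $\Gamma$-invariant function on $L(M)$ is a linear combination of the indicator functions of the subsets $H(M)$, where $H\subseteq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An epimorphism from a projective object is a projective cover on one direct summand and zero on a complement. For $\hat v$ and $\hat v'$ the two covers are isomorphic, and hence so are the two complements, by the Krull--Schmidt Theorem. So $\hat v$ and $\hat v'$ differ by an automorphism of $\Hom_R(M,-)$, that is, by an element of $\Gamma$.

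(2) By (1), an invariant function is constant on each of the sets $\{v\mid\gen v=H\}$. Since $H(M)$ is the disjoint union of the sets $\{v\mid \gen v=H'\}$ for $H'\subseteq H$, induction on the length of $H$ shows that their indicator functions lie in the stated span.
\end{proof}

\section{Primitive functions}\label{sec:primitive}

\begin{definition}
A function $f:F(M)\to K$ is \emph{primitive} if it is supported on generators and, for every simple subfunctor $S\subseteq F$, its sum over each coset of $S(M)$ is zero. We denote the space of primitive functions by $\cP$.
\end{definition}

\begin{proposition}\label{prop:primitive}
We have $\ol{KF(M)}=\cP$.
\end{proposition}

\begin{proof}
The space $\cP$ is the common kernel of the restriction maps $KF(M)\to KG(M)$, for $G\subsetneq F$, and the maps $KF(M)\to K(F/S)(M)$ that sum over cosets, for $S$ simple. Hence $\ol{KF(M)}\subseteq\cP$.

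Conversely, let $f\in\cP$ and $L\prec F$. The matrix of a $\Gamma$-map $KF(M)\to KL(M)$ is a $\Gamma$-invariant function on $(F\oplus L)(M)$. By Lemma \ref{lem:orbits}(2), it is therefore enough to show that
\begin{equation}\label{eq:fibre}
\sum_{v\,:\,(v,y)\in H(M)}f(v)=0\qquad\text{for all }H\subseteq F\oplus L\text{ and }y\in L(M).
\end{equation}
If $H\cap(F\oplus0)\neq0$, then $H$ contains $S\oplus 0$ for some simple $S$, and the sum runs over a union of cosets of $S(M)$. Otherwise $H$ embeds in $L$, so it has smaller length than $F$. Its projection to $F$ is then a proper subfunctor, and no $v$ in the sum is a generator. In both cases the sum vanishes.
\end{proof}

\begin{remark}\label{rem:known}
Two results of \cite{CMO} follow at once. If $X$ is not a direct summand of $M$, then $F(M)$ contains no generator, so $\ol{KF(M)}=0$. Also, for $L=F$ the same argument gives \eqref{eq:fibre} unless $H$ is the graph of an automorphism. Thus $\Aut(F)$ spans $\End_\Gamma(\cP)$, and so the $U_j$ are irreducible and pairwise non-isomorphic.
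\end{remark}

\section{Extension of functions and a proof of the main theorem}\label{sec:extension}

From now on $M=X\oplus Z$. We write elements of $F(M)$ as pairs $(x,z)\in F(X)\oplus F(Z)$, and note that $\gen{(x,z)}=\gen x+\gen z$.

Let $M_1,\ldots,M_n$ be the indecomposable objects of $\C$, and write $Z\cong\bigoplus_iM_i^{d_i}$. The simple functors are the tops $S_i$ of the functors $\Hom_R(M_i,-)$. Put $q_i=|\End(S_i)|$. For a semisimple functor $G\cong\bigoplus_iS_i^{k_i}$ we have $Z_G\cong\bigoplus_iM_i^{k_i}$, and Schur's and Yoneda's Lemmas give
$$|\Hom(S_i,G)|=|\Hom(G,S_i)|=q_i^{k_i},\qquad |S_i(Z)|=q_i^{d_i}.$$

\begin{definition}
A functor $G$ is \emph{small} if it is semisimple and $k_i\leq d_i$ for all $i$. It is \emph{large} if it is semisimple and $k_i>d_i$ for some $i$.
\end{definition}

The subfunctors in condition (2) of Theorem \ref{thm:main} are exactly the large ones. For $G\subseteq F$ and $g:F(X)\to K$ we define
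$$A_Gg(x)=\frac1{|G(X)|}\sum_{s\in G(X)}g(x+s).$$
These averaging operators satisfy $A_GA_{G'}=A_{G+G'}$. Let $\Omega\neq\varnothing$ be the set of generators in $F(X)$, and let $K\Omega$ be the space of functions on $F(X)$ supported on $\Omega$. We put
$$\cQ=\{g\in K\Omega\mid A_Gg=0\text{ for all large }G\subseteq F\}.$$

\begin{lemma}\label{lem:Q}
An irreducible representation $V$ of $\Aut(F)$ occurs in $\cQ$ if and only if $\Hom_{P_G}(\one,V)=0$ for all large $G\subseteq F$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$ and let $G\subseteq F$ be semisimple. The map $\Hom(F,G)\to G(X)$, $\psi\mapsto\psi(x)$, is injective because $x$ is a generator. The two groups have the same order, since $F$ and its projective cover $\Hom_R(X,-)$ have the same top. So the map is bijective. Moreover, $x+\psi(x)$ generates $\im(\Id_F+\psi)$, and this equals $F$ exactly when $\Id_F+\psi$ is invertible. Therefore
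$$(x+G(X))\cap\Omega=P_G\,x.$$
The group $\Aut(F)$ acts freely on $\Omega$. It follows that, for $g\in K\Omega$, we have $A_Gg=0$ if and only if $\sum_{\beta\in P_G}\beta g=0$. Hence a subrepresentation of $K\Omega$ lies in $\cQ$ if and only if it has no non-zero $P_G$-fixed vector for any large $G$. As $K\Omega$ contains the regular representation, it contains a copy of $V$, and the lemma follows.
\end{proof}

We now compare $\cP$ with $\cQ$, beginning with restriction.

\begin{proposition}\label{prop:restriction}
If $f\in\cP$, then the function $x\mapsto f(x,0)$ lies in $\cQ$.
\end{proposition}

\begin{proof}
This function is supported on $\Omega$. Fix $x\in F(X)$ and a large $G\subseteq F$, with $k_i>d_i$ say, and set
$$h(z)=\sum_{s\in G(X)}f(x+s,z)\qquad\text{for }z\in G(Z).$$
We must show that $h(0)=0$. If $S\subseteq G$ is simple, then $h$ sums to zero over every coset of $S(Z)$, because $G(X)\oplus S(Z)$ contains $S(M)$.

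Let $\chi$ be a character of $G(Z)$. Then $j\mapsto\chi\circ j_Z$ is a homomorphism from $\Hom(S_i,G)$, of order $q_i^{k_i}$, to the character group of $S_i(Z)$, of order $q_i^{d_i}$. Its kernel therefore contains some $j\neq0$. Now $S=\im(j)$ is simple and $\chi$ is trivial on $S(Z)$, so $\sum_z\chi(z)h(z)=0$. As this holds for all $\chi$, we get $h=0$.
\end{proof}

To go back from $\cQ$ to $\cP$ we use the following weights.

\begin{definition}
For a small functor $G\cong\bigoplus_iS_i^{k_i}$ put
$$w(G)=\prod_{i=1}^n\ \prod_{j=0}^{k_i-1}\frac1{1-q_i^{\,d_i-j}}.$$
For $z\in F(Z)$ put $w(z)=w(\gen z)$ if $\gen z$ is small, and $w(z)=0$ otherwise. In particular $w(0)=1$.
\end{definition}

\begin{lemma}\label{lem:weight}
Let $z\in F(Z)$ and let $S\subseteq F$ be simple. If $G=\gen z+S$ is not large, then $\sum_{t\in S(Z)}w(z+t)=0$.
\end{lemma}

\begin{proof}
We have $\gen{z+t}+S=G$ for all $t\in S(Z)$. If $G$ is not semisimple, then no $\gen{z+t}$ is semisimple, and every term is zero.

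So let $G$ be small, and write $G=G'\oplus S$. Changing $z$ by an element of $S(Z)$, we may assume that $z\in G'(Z)$, and then $\gen z=G'$. Let $S\cong S_i$, $q=q_i$ and $d=d_i$, and let $k$ be the multiplicity of $S$ in $G'$. The subfunctor $\gen{z+t}$ projects onto $G'$, so it is either $G$ or the graph of a morphism $G'\to S$. The second case occurs exactly when $t=\psi(z)$ for some $\psi:G'\to S$. Since $z$ generates $G'$, this accounts for $q^k$ of the $q^d$ values of $t$. A graph is isomorphic to $G'$, so the sum equals
$$q^k\,w(G')+(q^d-q^k)\,w(G).$$
This is zero, because $w(G')=(1-q^{d-k})\,w(G)$.
\end{proof}

\begin{proposition}\label{prop:extension}
For $g\in\cQ$, the function
\begin{equation}\label{eq:extension}
Eg(x,z)=w(z)\cdot A_{\gen z}g(x)
\end{equation}
is primitive, and $Eg(x,0)=g(x)$.
\end{proposition}

\begin{proof}
The last claim is clear. If $Eg(x,z)\neq0$, then $x+s$ is a generator for some $s\in\gen z(X)$. Hence $\gen x+\gen z=F$, and $(x,z)$ is a generator.

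Now fix $(x,z)\in F(M)$ and a simple $S\subseteq F$, and put $G=\gen z+S$. For every $t\in S(Z)$ we have $A_SA_{\gen{z+t}}=A_G$. Therefore
$$\sum_{t\in S(Z)}\ \sum_{s\in S(X)}Eg(x+s,z+t)=|S(X)|\cdot A_Gg(x)\cdot\sum_{t\in S(Z)}w(z+t).$$
If $G$ is large, then the middle factor vanishes because $g\in\cQ$. If it is not, then the last factor vanishes by Lemma \ref{lem:weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:restriction} and \ref{prop:extension}, restriction is an $\Aut(F)$-equivariant surjection $\cP\to\cQ$. It kills no non-zero $\Aut(F)$-isotypic component of $\cP$. Indeed, such a component is $\Gamma$-stable, and by Lemma \ref{lem:orbits}(1) the group $\Gamma$ is transitive on the generators in $F(M)$. So the component contains a function that is non-zero at $(x,0)$, for any chosen $x\in\Omega$.

Thus $\cP$ and $\cQ$ have the same irreducible constituents. By Proposition \ref{prop:primitive}, condition (1) holds if and only if $V^*$ occurs in $\cQ$. By Lemma \ref{lem:Q} this is equivalent to condition (2), since $V$ has a non-zero $P_G$-fixed vector exactly when $V^*$ does.
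\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\soc(F)$ is small, then $F$ has no large subfunctor and condition (2) is vacuous. If $\soc(F)$ is large, then condition (2) fails for $V=\one$ and $G=\soc(F)$.
\end{proof}

\begin{remark}
The map $E$ commutes with $\Aut(F)$, because $w(z)$ depends only on the isomorphism class of $\gen z$. So if $g\neq0$ lies in a copy of $V^*$ in $\cQ$, then the $\Gamma$-translates of $Eg$ span a multiple of the irreducible representation whose functor morphing is $(F,V)$.
\end{remark}

\section{An example: the groups $\GL_n(\F_q)$}\label{sec:examples}

Let $R=\F_q$, $M=\F_q^n$ and $F=\Hom_{\F_q}(\F_q^m,-)$, with $m\leq n$, and put $d=n-m$. An element of $F(M)$ is an $n\times m$ matrix, made of an $m\times m$ block $x$ and a $d\times m$ block $z$. Subfunctors of $F$ correspond to subspaces of $\F_q^m$, and a matrix generates its row space. Thus $\Omega=\GL_m(\F_q)$, and the large subfunctors are the subspaces of dimension greater than $d$. Formula \eqref{eq:extension} becomes
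$$Eg(x,z)=\prod_{j=0}^{\rank(z)-1}\frac1{1-q^{d-j}}\ \cdot\ \frac1{q^{md}}\sum_{b\in\Mat_{m\times d}(\F_q)}g(x+bz).$$
When $m\leq d$, the product is the normalized Fourier transform of the set of $d\times m$ matrices of full rank, which is familiar from Delsarte's work on bilinear forms \cite{De}.

For instance, take $m=1$ and $d\geq1$, and let $g$ be the indicator function of $\F_q^\times$. Then $Eg$ vanishes at the origin, equals $1$ at the other $q-1$ points of the line $z=0$, and equals $-(q-1)/(q^n-q)$ at the $q^n-q$ remaining points. It is a function of total sum zero on the projective space of $\F_q^n$. The space of all such functions is the irreducible representation of $\GL_n(\F_q)$ that morphs to the trivial character of $\F_q^\times$.

\end{document}
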